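\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Reverse Gromov--Milman inequalities]
{Reverse Gromov--Milman inequalities for homogeneous spaces
and their optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how much spectral gap follows from concentration of measure
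  on a homogeneous space. Let $D$ be the observable diameter.
  For a closed homogeneous manifold with $\Ric \ge -K$ we prove
  $\lambda_1^{-1} \le CD^2(1+KD^2)$ with $C$ independent of the dimension.
  Left-invariant metrics on special orthogonal groups show that
  the exponent four is optimal, and give a L\'evy family of compact Lie groups
  with $\lambda_1 \to 0$.
  For a vertex-transitive graph of bounded degree we prove that
  the spectral gap is at least of order $D^{-3}$ and
  the Cheeger constant at least of order $D^{-2}$.
  Both bounds, including their dependence on the degree,
  are attained up to a constant by Cayley graphs.
\end{abstract}


\maketitle

\section{Introduction} \label{sec:intro}

The relation between concentration of measure and the spectrum of the Laplacian
is a basic theme of high-dimensional geometry.
Gromov and V.~Milman \cite{GM} discovered that a spectral gap forces concentration,
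and Alon and V.~Milman \cite{AM} obtained the counterpart for graphs.
Concentration is measured by Gromov's observable diameter $\ObsDiam(X;-\kappa)$,
the largest spread of a $1$-Lipschitz function after a set of measure
$\kappa$ is discarded (see Definition \ref{defn:ObsDiam}).
For a closed Riemannian manifold $M$ with first nonzero eigenvalue $\lambda_1(M)$,
the Gromov--Milman inequality gives
\begin{equation} \label{eq:GM}
  \ObsDiam(M;-\kappa) \le \frac{2}{\sqrt{\kappa\,\lambda_1(M)}}.
\end{equation}

The opposite direction, to bound the expansion of a space from below
by its observable diameter, is a problem that goes back to
Gromov \cite[Chapter 3$\frac12$]{Gmv} (see \cite{Tn}).
E.~Milman \cite{Ml:convex,Ml:curv} proved that \eqref{eq:GM} can be reversed,
with a constant independent of the dimension,
if the Ricci curvature is nonnegative; see also \cite{FnSy}.
Under $\Ric \ge -K$ with $K > 0$, the results of Wang \cite{Wg} and
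E.~Milman \cite{Ml:curv} require a Gaussian tail estimate
whose exponent is large compared with $K$.
A bound of the observable diameter alone is then not enough.
Indeed, on a hyperbolic surface of fixed large genus,
pinching a geodesic that cuts off one handle sends $\lambda_1$ to zero
and keeps the observable diameter bounded.

Such an example cannot be homogeneous, and symmetry is known to
exclude small eigenvalues if the observable diameter is replaced by the diameter.
Li \cite{Li} proved $\lambda_1(M) \ge \pi^2/(4\diam(M)^2)$
for every closed homogeneous manifold,
and there are parallel estimates for vertex-transitive graphs \cite{Ad,BS,DS}.
These do not detect concentration, since the diameter of a sphere or of an expander
is much larger than its observable diameter.
We thus face the following problem.
\emph{Can \eqref{eq:GM} be reversed on homogeneous spaces?
If not, what is the best lower bound of $\lambda_1$ in terms of the observable diameter?}
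We have found no answer to either question in the literature.
In this paper, we answer the first in the negative
and find the optimal exponent in the second, both for manifolds and for graphs.

We put
\[
D(X) := \ObsDiam(X;-1/20).
\]
The letters $C$ and $c$ denote positive universal constants,
which may change from line to line,
and $a \asymp b$ means $cb \le a \le Cb$.
Manifolds and graphs are connected, have at least two points,
and carry the normalized volume or counting measure.
A Riemannian manifold is \emph{homogeneous} if its isometry group is transitive.

\begin{thm}[Reverse inequality for manifolds] \label{thm:mfd}
  Let $M$ be a closed homogeneous Riemannian manifold with $\Ric \ge -K$, $K \ge 0$.
  Then
  \[
  \frac{1}{\lambda_1(M)} \le 10^5\, D(M)^2\bigl(1+K\,D(M)^2\bigr).
  \]
\end{thm}

For $K=0$ this is a special case of E.~Milman's theorem.
For $K>0$, neither a smallness condition nor a tail estimate is assumed.
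The next theorem shows that the term containing $K$ is necessary,
even in the presence of Gaussian concentration.

\begin{thm}[Concentration without spectral gap] \label{thm:SO}
  Let $n \ge 4$ and $\ell_n := 1+\log n$.
  There is a left-invariant metric on $SO(n+1)$ such that
  the resulting manifold $M_n$ satisfies the following {\rm(1)--(3)}.
  \begin{enumerate}
  \item $\Ric \ge -n$.
  \item $\lambda_1(M_n) \le 2/(n\ell_n^2)$.
  \item For each $1$-Lipschitz function $f$ on $M_n$ there is $\alpha \in \R$ with
    \[
    \mu_{M_n}\bigl(|f-\alpha| \ge (24+2s)\ell_n\bigr) \le 4e^{-s^2/8}
    \qquad\text{for all $s > 0$}.
    \]
    In particular, $D(M_n) \le C\ell_n$.
  \end{enumerate}
\end{thm}

\begin{cor} \label{cor:mfd}
  \begin{enumerate}
  \item A sequence of closed homogeneous manifolds with a common lower bound
    of Ricci curvature is a L\'evy family if and only if $\lambda_1 \to \infty$.
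  \item There is a L\'evy family of compact Lie groups with left-invariant metrics
    for which $\lambda_1 \to 0$.
  \item Every closed homogeneous manifold with $\Ric \ge -1$ and $D := D(M) \ge 1$ satisfies
    \[
    cD^{-4} \le \lambda_1(M) \le CD^{-2},
    \]
    and there is a sequence of such manifolds with $D \to \infty$
    and $\lambda_1 \le C(\log D)^2D^{-4}$.
  \end{enumerate}
\end{cor}

Circles attain the upper bound in (3), so that both exponents are optimal.
We do not know whether the factor $(\log D)^2$ can be removed.

For graphs we have the exact order.
For a finite graph $X$ and $1 \le p \le 2$, let
\[
\lambda_{1,p}(X) := \inf_f
\frac{\sum_{\{x,y\}\ \text{edge}} |f(x)-f(y)|^p}{\min_{\alpha\in\R}\sum_{x} |f(x)-\alpha|^p},
\]
where $f$ runs over all nonconstant functions on the vertices.
Then $\lambda_{1,2}$ is the spectral gap of the combinatorial Laplacian
and $\lambda_{1,1}$ is the Cheeger constant.
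Put $|\nabla f|(x) := \max_{y \sim x}|f(y)-f(x)|$.

\begin{thm}[Reverse inequality for graphs] \label{thm:graph}
  Let $X$ be a finite vertex-transitive graph, $D := D(X)$, and
  $V$ the number of vertices in a closed ball of radius $D$.
  For any $1 \le p \le 2$ and any function $f$ on $X$,
  \begin{equation} \label{eq:graph}
    \min_{\alpha\in\R}\int_X |f-\alpha|^p\,d\mu_X
    \le CD^p\log(2V)\int_X |\nabla f|^p\,d\mu_X.
  \end{equation}
  In particular,
  \[
  \lambda_{1,p}(X) \ge \frac{c}{D^{p+1}\log(1+\deg X)}.
  \]
\end{thm}

\begin{thm}[Sharpness for graphs] \label{thm:Cayley}
  For any natural numbers $k$ and $b$ there is a finite Cayley graph $X$ such that
  $D(X) \asymp 2^k$, $\log(1+\deg X) \asymp b$, and
  \[
  \lambda_{1,p}(X) \asymp \frac{1}{D(X)^{p+1}\log(1+\deg X)}
  \qquad\text{for all $1 \le p \le 2$}.
  \]
\end{thm}

Thus, for vertex-transitive graphs of bounded degree,
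the spectral gap lies between the orders $D^{-3}$ and $D^{-2}$,
the Cheeger constant lies between the orders $D^{-2}$ and $D^{-1}$,
and all four orders are attained, the upper ones by cycles.
The closest earlier results are due to Ab\'ert and Elek \cite{AE} and
to Khukhro, Li, Vigolo, and Zhang \cite{KLVZ}, who proved that,
for normal chains of subgroups and for vertex-transitive graphs respectively,
the expansion of large sets implies the expansion of all sets.
Their results are qualitative, and
the method of taking unions of translates leads to a bound exponentially small in $D$.

To prove Theorems \ref{thm:mfd} and \ref{thm:graph},
we superpose the translates of a test function with Gaussian coefficients.
The result is spread out with a definite probability,
while its gradient has Gaussian tails.
The underlying equivariant map to a Euclidean space is used in \cite{Li,LP},
and Gaussian functions play a related role in \cite{CW,GRS}.
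Our task is to control the gradient along the paths supplied by concentration,
which depend on the random function.
We pay for this dependence by the entropy of the paths,
which is the origin of the factors $KD^2$ and $\log(2V)$.
The two constructions show that this price is unavoidable.

In \S\ref{sec:prelim}, we fix the notation and state the known results that we use.
In \S\ref{sec:mfd}, we introduce the Gaussian observable and prove Theorem \ref{thm:mfd}.
In \S\ref{sec:SO}, we construct the left-invariant metrics and prove
Theorem \ref{thm:SO} and Corollary \ref{cor:mfd}.
In \S\ref{sec:graph}, we prove Theorem \ref{thm:graph}.
In \S\ref{sec:Cayley}, we construct the Cayley graphs of Theorem \ref{thm:Cayley}.

\section{Preliminaries} \label{sec:prelim}

Throughout, $(X,d_X,\mu_X)$ is a compact metric space with a Borel probability measure.
General references are \cite{Gmv,Ld,Sy}.

\subsection{Observable diameter}

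\begin{defn}[Observable diameter] \label{defn:ObsDiam}
  For $0 < \kappa < 1$, we set
  \[
  \ObsDiam(X;-\kappa) := \sup_f\,
  \inf\{\;\diam(I) \mid \mu_X(f^{-1}(I)) \ge 1-\kappa\;\},
  \]
  where $f : X \to \R$ runs over the $1$-Lipschitz functions
  and $I$ over the Borel subsets of $\R$.
  A sequence $\{X_n\}$ is a \emph{L\'evy family} if
  $\ObsDiam(X_n;-\kappa) \to 0$ for every $\kappa$.
\end{defn}

We write $tX$ for the space $X$ with the distance multiplied by $t>0$, and put
$B_r(A) := \{\,x \mid d_X(x,A) \le r\,\}$.

\begin{lem} \label{lem:nbd}
  If a closed set $A \subset X$ satisfies $\mu_X(A) > 1/20$, then
  $\mu_X(B_{D(X)}(A)) \ge 19/20$.
\end{lem}

\begin{proof}
  Let $f := d_X(\cdot,A)$ and $r > D(X)$.
  There is $I \subset \R$ with $\diam(I) < r$ and $\mu_X(f^{-1}(I)) \ge 19/20$.
  Since $\mu_X(f=0) > 1/20$, we have $0 \in I$, so that $\mu_X(f \le r) \ge 19/20$.
  We let $r$ decrease to $D(X)$.
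\end{proof}

\subsection{Coupling and entropy}

\begin{thm}[Strassen \cite{St}] \label{thm:Strassen}
  Let $\mu_0,\mu_1$ be Borel probability measures on $X$ and $r,\varepsilon \ge 0$.
  If $\mu_0(S) \le \mu_1(B_r(S))+\varepsilon$ for all closed sets $S$, then
  there is a coupling $\pi$ of $\mu_0$ and $\mu_1$ with $\pi(d_X > r) \le \varepsilon$.
\end{thm}

For a probability measure $\nu = \rho\mu_X$, put $\Ent(\nu) := \int\rho\log\rho\,d\mu_X$.
By Jensen's inequality, every bounded measurable function $u$ satisfies
\begin{equation} \label{eq:ent}
  \int u\,d\nu \le \Ent(\nu)+\log\int e^u\,d\mu_X.
\end{equation}
We denote the quadratic Wasserstein distance by $W_2$.

\begin{thm}[\cite{CMS,RS}] \label{thm:CD}
  Let $M$ be a closed Riemannian manifold with $\Ric \ge -K$,
  and $\nu_0,\nu_1$ probability measures with bounded densities.
  There is a random minimal geodesic $\gamma : [0,1] \to M$ of constant speed
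  such that $\gamma(0)$ and $\gamma(1)$ have the laws $\nu_0$ and $\nu_1$,
  $\E|\dot\gamma|^2 = W_2(\nu_0,\nu_1)^2$, and the law $\nu_t$ of $\gamma(t)$ satisfies
  \[
  \Ent(\nu_t) \le (1-t)\Ent(\nu_0)+t\Ent(\nu_1)+\frac{K}{2}t(1-t)W_2(\nu_0,\nu_1)^2.
  \]
\end{thm}

\subsection{Ricci curvature}

If $M$ is closed and $\Ric \ge \rho > 0$, then every $L$-Lipschitz function $f$ satisfies
\begin{equation} \label{eq:Gauss}
  \mu_M\Bigl(\Bigl|f-\int f\,d\mu_M\Bigr| \ge t\Bigr) \le 2e^{-\rho t^2/(2L^2)},
  \qquad t > 0
\end{equation}
(see \cite[Chapter 2]{Ld}).

Consider a compact Lie group with a left-invariant metric.
Let $\{X_a\}$ be an orthonormal basis of its Lie algebra and $B$ the Killing form.
By \cite[Corollary 7.38]{Bs},
\[
\Ric(X,X) = -\frac12\sum_a |[X,X_a]|^2-\frac12B(X,X)
+\frac14\sum_{a,b}\langle[X_a,X_b],X\rangle^2.
\]
Since $B \le 0$, this gives
\begin{equation} \label{eq:Ric}
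  \Ric(X,X) \ge -\frac12\sum_a |[X,X_a]|^2.
\end{equation}
The volume measure is a Haar measure, and the Laplacian is $\sum_a X_a^2$,
where $X_a$ is regarded as a left-invariant vector field.

\subsection{Expanders and reverse hypercontractivity}

\begin{thm}[Kassabov \cite{Ks}] \label{thm:Kassabov}
  There are constants $d_0$ and $\varepsilon_0 > 0$ such that
  every symmetric group $\Sym(N)$ has a symmetric generating set $T_0 \ni 1$
  with $|T_0| \le d_0$ and
  $|AT_0| \ge (1+\varepsilon_0)|A|$ for all subsets $A$ with $|A| \le N!/2$.
\end{thm}

\begin{thm}[Borell \cite{Br}; see \cite{MORSS}] \label{thm:Borell}
  Let $0 < \varepsilon < 1/2$.
  Let $z$ be uniformly distributed in $(\Z/2)^N$, and let $\eta$ be independent of $z$
  with independent coordinates, each equal to $1$ with probability $\varepsilon$.
  Then, for all $A,A' \subset (\Z/2)^N$,
  \[
  \Prob(z \in A,\ z+\eta \in A') \ge
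  \bigl(\Prob(z \in A)\,\Prob(z \in A')\bigr)^{1/(2\varepsilon)}.
  \]
\end{thm}

This is the two-function form of reverse hypercontractivity,
with correlation $1-2\varepsilon$ and both exponents equal to $2\varepsilon$.

\section{Reverse Inequality for Homogeneous Manifolds} \label{sec:mfd}

For a measurable function $\psi : X \to \R$, we set
\[
\Theta(\psi) := (\mu_X\otimes\mu_X)\{\,(x,y) \mid |\psi(x)-\psi(y)| \ge 1/4\,\}.
\]
For every $\alpha \in \R$, the triangle inequality gives
\begin{equation} \label{eq:Theta}
  \Theta(\psi) \le 2\mu_X(|\psi-\alpha| \ge 1/8).
\end{equation}

\begin{defn}[Gaussian observable]
  Let $F$ be a continuous map from $X$ to a finite-dimensional Euclidean space
  with $|F| \equiv 1$ and $\int F\,d\mu_X = 0$,
  and let $\xi$ be a standard Gaussian vector in that space.
  We call the random function $\psi := \langle F,\xi\rangle$
  the \emph{Gaussian observable of $F$}.
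\end{defn}

\begin{lem} \label{lem:spread}
  Every Gaussian observable satisfies $\E\,\Theta(\psi) \ge 4/15$.
\end{lem}

\begin{proof}
  The function $|F(x)-F(y)|^2$ on $X\times X$ is at most $4$ and has mean $2$.
  It is therefore at least $1$ on a set of measure at least $1/3$.
  For $(x,y)$ in this set, $\psi(x)-\psi(y)$ is a Gaussian variable of variance
  at least $1$, so that
  $\Prob(|\psi(x)-\psi(y)| < 1/4) \le 1/(2\sqrt{2\pi}) < 1/5$.
  The lemma follows from Fubini's theorem.
\end{proof}

The next estimate is deterministic and does not use homogeneity.

\begin{prop} \label{prop:transport}
  Let $M$ be a closed Riemannian manifold with $\Ric \ge -K$, $K \ge 0$, and $D := D(M)$.
  For any smooth function $\psi$ and any $\theta > 0$,
  \[
  \frac18\Bigl(\Theta(\psi)-\frac15\Bigr)
  \le D\sqrt{\theta}\,
  \Bigl(\log 3+\frac{KD^2}{8}+\log\int_M e^{|\nabla\psi|^2/\theta}\,d\mu_M\Bigr)^{1/2}.
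  \]
\end{prop}

\begin{proof}
  Let $\alpha$ be a median of $\psi$.
  Since $\mu_M$ has no atoms, $M$ is a disjoint union of Borel sets $A_0$ and $A_1$
  of measure $1/2$ with $\psi \le \alpha$ on $A_0$ and $\psi \ge \alpha$ on $A_1$.
  Put $\mu_i := 2\mu_M|_{A_i}$.

  Let $S \subset M$ be closed.
  If $\mu_M(S) \le 1/20$, then $\mu_0(S) \le 1/10$.
  Otherwise $\mu_1(B_D(S)) \ge 9/10$ by Lemma \ref{lem:nbd}.
  In both cases, $\mu_0(S) \le \mu_1(B_D(S))+1/10$.
  Theorem \ref{thm:Strassen} gives a coupling $\pi$ of $\mu_0$ and $\mu_1$
  with $q := \pi(d_M \le D) \ge 9/10$.
  Let $\mu_0'$ and $\mu_1'$ be the marginals of the restriction of $\pi$ to $\{d_M \le D\}$,
  and $\nu_i := \mu_i'/q$.
  Then $W_2(\nu_0,\nu_1) \le D$, and the density of each $\nu_i$ is less than $3$.

  The measure $2\mu_M-\mu_0'-\mu_1'$ is nonnegative and has mass at most $1/5$.
  Hence, by \eqref{eq:Theta},
  \begin{align*}
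    \int\psi\,d\nu_1-\int\psi\,d\nu_0
    &= \frac1q\int|\psi-\alpha|\,d(\mu_0'+\mu_1')\\
    &\ge \frac18\Bigl(2\mu_M(|\psi-\alpha| \ge 1/8)-\frac15\Bigr)
    \ge \frac18\Bigl(\Theta(\psi)-\frac15\Bigr).
  \end{align*}
  On the other hand, let $\gamma$ and $\nu_t$ be as in Theorem \ref{thm:CD}.
  The Cauchy--Schwarz inequality gives
  \[
  \int\psi\,d\nu_1-\int\psi\,d\nu_0
  \le \int_0^1\E\bigl[\,|\nabla\psi|(\gamma(t))\,|\dot\gamma|\,\bigr]\,dt
  \le D\sup_t\Bigl(\int|\nabla\psi|^2\,d\nu_t\Bigr)^{1/2}.
  \]
  We have $\Ent(\nu_t) \le \log 3+KD^2/8$ for all $t$.
  Applying \eqref{eq:ent} to $u = |\nabla\psi|^2/\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
  Put $\lambda := \lambda_1(M)$ and $D := D(M)$.
  Let $\varphi_1,\dots,\varphi_l$ be an $L^2(\mu_M)$-orthonormal basis of
  the eigenspace of $\lambda$, and $F := l^{-1/2}(\varphi_1,\dots,\varphi_l)$.
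  Isometries act orthogonally on the eigenspace, so that
  $\sum_i\varphi_i^2$ and $\sum_i|\nabla\varphi_i|^2$ are constant functions.
  Integrating them, we obtain
  \[
  |F| \equiv 1, \qquad \frac1l\sum_i|\nabla\varphi_i|^2 \equiv \lambda.
  \]
  We also have $\int F\,d\mu_M = 0$.
  Let $\psi$ be the Gaussian observable of $F$.

  For each $x \in M$, the vector $\nabla\psi(x)$ is a centered Gaussian vector with
  $\E|\nabla\psi(x)|^2 = \lambda$.
  Thus $|\nabla\psi(x)|^2/\lambda$ is distributed as a convex combination of squares
  of standard Gaussian variables, and by convexity,
  \[
  \E\, e^{|\nabla\psi(x)|^2/(4\lambda)}
  \le \int_\R e^{t^2/4}\,\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt = \sqrt2.
  \]
  We apply Proposition \ref{prop:transport} with $\theta = 4\lambda$ and take the expectation.
  Lemma \ref{lem:spread} and the concavity of the square root and the logarithm give
  \[
  \frac1{120} \le 2D\sqrt\lambda\,\Bigl(\log(3\sqrt2)+\frac{KD^2}{8}\Bigr)^{1/2}.
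  \]
  Since $240^2\log(3\sqrt2) < 10^5$, the theorem follows.
\end{proof}

\section{Left-Invariant Metrics with Small Spectral Gap} \label{sec:SO}

Fix $n \ge 4$ and write $\ell := \ell_n$.
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$ and
$E_{ij} := e_je_i^{\mathsf T}-e_ie_j^{\mathsf T} \in \mathfrak{so}(n+1)$.
We define an increasing sequence $w_0 < w_1 < \dots < w_n$ by
\[
w_j := j(1+\log j)^2 \quad (1 \le j \le n), \qquad w_0 := 1/w_n,
\]
so that $w_1 = 1$ and $w_n = n\ell^2$.

\begin{defn}[$M_n$]
  Let $M_n$ be the group $SO(n+1)$ with the left-invariant metric for which
  the vectors $E_{ij}$, $i<j$, are mutually orthogonal and
  \[
  |E_{ij}|^2 = a_{ij} := \max\{\,w_i/w_j,\ w_j/w_i\,\}.
  \]
\end{defn}

We view $g \in M_n$ as a point $ge_0$ of the sphere $S^n$ together with a frame there.
The point moves slowly except in the first few directions of the frame.
This makes the diffusion slow, but distances remain short
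because the frame can be turned at a small cost.
The gradual growth of the weights keeps the curvature under control.
Metrics with gradually increasing weights are used for a similar purpose
in the geometry of quantum complexity \cite{BrSs}.

\begin{lem} \label{lem:SO-Ric}
  The manifold $M_n$ satisfies $\Ric \ge -(n-1)$.
\end{lem}

\begin{proof}
  Put $X_{ij} := E_{ij}/\sqrt{a_{ij}}$.
  For distinct $i,j,k$, we have
  \[
  [X_{ij},X_{jk}] = \pm\Bigl(\frac{a_{ik}}{a_{ij}a_{jk}}\Bigr)^{1/2}X_{ik},
  \]
  and the brackets corresponding to disjoint pairs vanish.
  Since $\log a_{ij} = |\log w_i-\log w_j|$ satisfies the triangle inequality,
  the coefficient has absolute value at most $1$.
  Let $X = \sum_{i<j}c_{ij}X_{ij}$ and $c_{ji} := -c_{ij}$.
  For $j<k$, the vectors $X_{ij}$ and $X_{ik}$ with $i \ne j,k$ are orthonormal, whence
  \[
  |[X,X_{jk}]|^2 \le \sum_{i \ne j,k}(c_{ij}^2+c_{ik}^2).
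  \]
  Each pair of indices meets exactly $2(n-1)$ other pairs.
  Therefore $\sum_{j<k}|[X,X_{jk}]|^2 \le 2(n-1)|X|^2$,
  and \eqref{eq:Ric} proves the lemma.
\end{proof}

\begin{lem} \label{lem:SO-eigen}
  We have $\lambda_1(M_n) \le 2/w_n$.
\end{lem}

\begin{proof}
  We have $E_{0j}^2e_0 = -e_0$ for $j \ge 1$, and $E_{ij}e_0 = 0$ for $i,j \ge 1$.
  Hence $g \mapsto \langle ge_0,e_0\rangle$ is a nonconstant eigenfunction
  with eigenvalue
  \[
  \sum_{j=1}^n\frac1{a_{0j}} = \frac1{w_n}\sum_{j=1}^n\frac1{w_j}
  \le \frac1{w_n}\Bigl(1+\int_1^\infty\frac{dt}{t(1+\log t)^2}\Bigr) = \frac2{w_n}.
  \qedhere
  \]
\end{proof}

Let $H \cong SO(n)$ be the stabilizer of $e_0$, and put $\|g\| := d_{M_n}(1,g)$.
Left-invariance implies $\|g^{-1}\| = \|g\|$, $\|gg'\| \le \|g\|+\|g'\|$,
and $\|\exp X\| \le |X|$.

\begin{lem} \label{lem:turn}
  For each unit vector $u$ orthogonal to $e_0$, there is $h \in H$ with
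  $he_1 = u$ and $\|h\| \le 12\ell$.
\end{lem}

\begin{proof}
  Let $J := \lceil\log_2n\rceil$ and
  $I_j := \{\,i \mid 2^{j-1} \le i \le \min\{2^j,n\}\,\}$ for $1 \le j \le J$.
  Each $I_j$ has at least two elements.
  For distinct $i,i' \in I_j$ we have $a_{ii'} \le 2(1+\log2)^2 < 6$.
  Hence a rotation of a $2$-plane contained in the span of $\{e_i\}_{i\in I_j}$
  has norm at most $\pi\sqrt6$.

  Suppose that a vector is supported in $\{1,\dots,2^j\}$.
  One such rotation takes its $I_j$-component to a nonnegative multiple of $e_{2^{j-1}}$,
  and the new vector is supported in $\{1,\dots,2^{j-1}\}$.
  Doing this for $j = J,J-1,\dots,1$, we take $u$ to $e_1$.
  Let $h$ be the inverse of the product of these rotations.
  Then $\|h\| \le \pi\sqrt6\,J \le 12\ell$.
\end{proof}

For a $1$-Lipschitz function $f$ on $M_n$, we define $\bar f : S^n \to \R$ by
\[
\bar f(ge_0) := \int_H f(gh)\,dh,
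\]
where $dh$ is the Haar probability measure.

\begin{lem} \label{lem:base}
  For any $x,y \in S^n$, we have
  $|\bar f(x)-\bar f(y)| \le 24\ell+\sqrt{w_n}\,d_{S^n}(x,y)$.
\end{lem}

\begin{proof}
  Put $\theta := d_{S^n}(x,y)$ and write $y = \cos\theta\,x+\sin\theta\,z$
  with a unit vector $z \perp x$.
  Let $R$ be the rotation of the plane spanned by $x$ and $z$ that takes $x$ to $y$.
  Let $g$ be any element with $ge_0 = x$, and apply Lemma \ref{lem:turn} to $u := g^{-1}z$.
  Then $gh$ takes $(e_0,e_1)$ to $(x,z)$, so that
  \[
  Rg = g\,h\exp(\theta E_{01})\,h^{-1}.
  \]
  Since $a_{01} = w_n$, we obtain $d_{M_n}(g,Rg) \le 24\ell+\sqrt{w_n}\,\theta$.
  Left multiplication by $R$ maps the fiber over $x$ onto the fiber over $y$
  and preserves the measures on the fibers.
  Averaging $f(g)-f(Rg)$ over the fiber proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SO}]
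  Lemmas \ref{lem:SO-Ric} and \ref{lem:SO-eigen} give (1) and (2).
  We prove (3).
  Equip $H$ with the bi-invariant metric for which the $E_{ij}$, $1 \le i<j \le n$,
  are orthonormal.
  Its Ricci curvature is $(n-2)/2 \ge n/4$.
  Since $a_{ij} \le w_n$ for these indices, the function $h \mapsto f(gh)$ is
  $\sqrt{w_n}$-Lipschitz on $H$ for every $g$.
  By \eqref{eq:Gauss} and Fubini's theorem,
  \[
  \mu_{M_n}\{\,g \mid |f(g)-\bar f(ge_0)| \ge s\ell\,\} \le 2e^{-s^2/8}.
  \]
  Put $\tilde f(x) := \inf_y\bigl(\bar f(y)+\sqrt{w_n}\,d_{S^n}(x,y)\bigr)$.
  This function is $\sqrt{w_n}$-Lipschitz, and
  $0 \le \bar f-\tilde f \le 24\ell$ by Lemma \ref{lem:base}.
  Let $\alpha$ be its mean.
  The sphere has Ricci curvature $n-1 \ge n/4$, so that \eqref{eq:Gauss} gives
  \[
  \mu_{S^n}(|\tilde f-\alpha| \ge s\ell) \le 2e^{-s^2/8}.
  \]
  The map $g \mapsto ge_0$ pushes $\mu_{M_n}$ forward to $\mu_{S^n}$,
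  and the two estimates together prove (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mfd}]
  Assertion (1) and the two inequalities in (3) follow from
  \eqref{eq:GM} and Theorem \ref{thm:mfd}.

  By Theorem \ref{thm:SO}, the manifolds $\ell_n^{-2}M_n$ form a L\'evy family
  and satisfy $\lambda_1 \le 2\ell_n^2/n \to 0$. This proves (2).

  The manifolds $\sqrt n\,M_n$ satisfy $\Ric \ge -1$,
  $\lambda_1 \le 2/(n^2\ell_n^2)$, and $D \le C\sqrt n\,\ell_n$.
  Hence $\lambda_1D^4 \le C\ell_n^2$.
  Theorem \ref{thm:mfd} implies $D \ge c\sqrt n$,
  so that $\ell_n \le C\log D$ for all large $n$.
  This proves the rest of (3).
\end{proof}

\section{Reverse Inequality for Vertex-Transitive Graphs} \label{sec:graph}

Let $X$ be a finite vertex-transitive graph with the path metric, and $D := D(X)$.
For a function $\psi$ on $X$, we set
\[
\omega_\psi(x) := \max\{\;|\psi(y)-\psi(x)| \mid d_X(x,y) \le D\;\}.
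\]

\begin{lem} \label{lem:osc}
  Every Gaussian observable $\psi$ on $X$ satisfies
  $\E\int\omega_\psi\,d\mu_X \ge 1/240$.
\end{lem}

\begin{proof}
  Let $\alpha$ be a median of $\psi$.
  By Lemma \ref{lem:nbd}, outside a set of measure at most $1/10$,
  every vertex $x$ is within distance $D$ of both
  $\{\psi \le \alpha\}$ and $\{\psi \ge \alpha\}$.
  Such a vertex satisfies $|\psi(x)-\alpha| \le \omega_\psi(x)$.
  By \eqref{eq:Theta} and Markov's inequality,
  \[
  \Theta(\psi) \le \frac15+16\int\omega_\psi\,d\mu_X.
  \]
  We take the expectation and use Lemma \ref{lem:spread}.
\end{proof}

\begin{lem} \label{lem:embed}
  Let $1 \le p \le 2$, and let $f$ be a nonconstant function on $X$
  having $0$ as a median. Put
  $Q := \int|\nabla f|^p\,d\mu_X\big/\int|f|^p\,d\mu_X$.
  Then there is a map $F$ from $X$ to a Euclidean space with
  $|F| \equiv 1$, $\int F\,d\mu_X = 0$, and
  \[
  |F(x)-F(y)|^2 \le 4Q\,d_X(x,y)^p \qquad\text{for all $x,y \in X$}.
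  \]
\end{lem}

\begin{proof}
  Put $u := \sgn(f)|f|^{p/2}$ and $\bar u := \int u\,d\mu_X$.
  Each of the sets $\{u>0\}$ and $\{u<0\}$ has measure at most $1/2$.
  Hence $\bar u^2 \le \frac12\int u^2\,d\mu_X$ by the Cauchy--Schwarz inequality, and
  \[
  \Var(u) \ge \frac12\int|f|^p\,d\mu_X.
  \]
  We also have $|u(x)-u(y)|^2 \le 2|f(x)-f(y)|^p$.
  Indeed, for $s,t \ge 0$, we have $|s^{p/2}-t^{p/2}|^2 \le |s-t|^p$ and
  $(s^{p/2}+t^{p/2})^2 \le 2(s+t)^p$.

  Let $\Gamma$ be the automorphism group of $X$ with the uniform probability measure.
  We define $F : X \to L^2(\Gamma)$ by
  \[
  F(x)(g) := \frac{u(gx)-\bar u}{\sqrt{\Var(u)}}.
  \]
  For a random $g \in \Gamma$, the vertex $gx$ is uniformly distributed.
  This gives $|F| \equiv 1$, and $\int F\,d\mu_X = 0$ is clear.
  For adjacent $x$ and $y$, the $L^p(\Gamma)$-norm of $g \mapsto f(gx)-f(gy)$ is at most
  $\|\,|\nabla f|\,\|_{L^p(\mu_X)}$.
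  Summing along a shortest path, we obtain, for all $x$ and $y$,
  \[
  \E_g|f(gx)-f(gy)|^p \le d_X(x,y)^p\int|\nabla f|^p\,d\mu_X.
  \]
  Together with the two estimates for $u$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
  We may assume that $f$ is nonconstant and has $0$ as a median.
  Let $\psi$ be the Gaussian observable of the map $F$ in Lemma \ref{lem:embed}.
  For each $x$, the quantity $\omega_\psi(x)$ is the maximum of $2V$
  centered Gaussian variables, each of variance at most $4QD^p$.
  Hence
  \[
  \E\,\omega_\psi(x) \le \bigl(8QD^p\log(2V)\bigr)^{1/2}.
  \]
  By Lemma \ref{lem:osc}, we have $Q^{-1} \le 8\cdot240^2D^p\log(2V)$,
  which is \eqref{eq:graph}.

  Lemma \ref{lem:osc} also shows $D \ge 1$, since otherwise $\omega_\psi$ would vanish.
  Thus $2V \le (1+\deg X)^{2D}$.
  As $\sum_x|\nabla f|(x)^p$ is at most twice the sum of $|f(x)-f(y)|^p$ over the edges,
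  we obtain the estimate of $\lambda_{1,p}(X)$.
\end{proof}

\section{Cayley Graphs with Small Spectral Gap} \label{sec:Cayley}

Fix natural numbers $k$ and $b$, and put
\[
m := 2^k, \qquad L := bm, \qquad N := L^2+1, \qquad Y := \Z/N.
\]
Note that $L$ is even and $N$ is odd.
The group $\Sym(Y)$ acts on $Z := (\Z/m)^Y$ by $(\sigma x)_y := x_{\sigma^{-1}y}$.
Let $G := Z\rtimes\Sym(Y)$, with the product
$(x,\sigma)(x',\sigma') = (x+\sigma x',\sigma\sigma')$.
We regard $Z$ and $\Sym(Y)$ as subgroups of $G$.

Let $T \subset \Sym(Y)$ consist of the set $T_0$ of Theorem \ref{thm:Kassabov},
the permutations $\tau(y) := y+1$ and $\vartheta(y) := 2y$, and their inverses.
We denote by $T^b$ the set of products of $b$ elements of $T$.
Let $v \in Z$ be the indicator function of $\{0,1,\dots,L-1\}$,
and $e \in Z$ that of $\{N-1\}$.

\begin{defn}[$X_{k,b}$]
  Let $X = X_{k,b}$ be the Cayley graph of $G$ in which $g$ is joined to $gs$ for
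  \[
  s \in (T^b\cup\{\pm v,\pm e\})\setminus\{1\}.
  \]
  We write $\|g\|$ for the distance from $1$ to $g$.
\end{defn}

Left translations are automorphisms of $X$, and $\log(1+\deg X) \le Cb$.
One step changes only a fraction $1/L$ of the coordinates of $x$, each by one,
so that the random walk is slow.
A well-chosen path can select the coordinates to be changed,
and this will give concentration at the scale $m$.

\begin{lem} \label{lem:Cayley-gap}
  For $1 \le p \le 2$, we have $\lambda_{1,p}(X) \le 16\pi^2/(bm^{p+1})$.
\end{lem}

\begin{proof}
  Let $f(x,\sigma) := \cos(2\pi x_0/m)$.
  Its distribution is symmetric, and hence
  \[
  \min_\alpha\int|f-\alpha|^p\,d\mu_X = \int|f|^p\,d\mu_X \ge \int f^2\,d\mu_X \ge \frac12.
  \]
  The generators in $T^b$ do not change $f$.
  Each of the at most four remaining generators changes $f$ by at most $2\pi/m$,
  and only on a set of measure at most $L/N \le 1/L$.
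  The sum of $|f(g)-f(g')|^p$ over the edges is therefore at most
  $2|G|L^{-1}(2\pi/m)^p$. This proves the lemma.
\end{proof}

For a function $f$ on $X$, let $\bar f(x)$ be the mean of $f(x,\sigma)$ over $\sigma \in \Sym(Y)$.

\begin{lem} \label{lem:fiber}
  There are universal constants $C_1,c_1 > 0$ such that,
  for any $1$-Lipschitz function $f$ on $X$, any $x \in Z$, and any $t \ge 0$,
  a uniformly distributed $\sigma \in \Sym(Y)$ satisfies
  \[
  \Prob\bigl(|f(x,\sigma)-\bar f(x)| > C_1+t\bigr) \le e^{-c_1bt}.
  \]
\end{lem}

\begin{proof}
  Let $\alpha$ be a median of $f(x,\cdot)$.
  Let $A_i$ be the set of permutations whose distance from $\{f(x,\cdot) \le \alpha\}$,
  in the word metric of $T$, is greater than $i$.
  Then $|A_0| \le N!/2$ and $A_iT \subset A_{i-1}$, so that
  $|A_i| \le (1+\varepsilon_0)^{-i}N!/2$.
  Outside $A_{bi}$ we have $f(x,\cdot) \le \alpha+i$.
  The same argument applies to $-f$, and thus
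  \[
  \Prob(|f(x,\sigma)-\alpha| > i) \le (1+\varepsilon_0)^{-bi},
  \qquad i = 0,1,2,\dots.
  \]
  In particular $|\bar f(x)-\alpha| \le C$.
  The lemma follows by taking $i = \lceil t\rceil$.
\end{proof}

\begin{lem} \label{lem:short}
  For any integers $0 \le j < k$ and $0 \le w \le N$,
  there is $\zeta_w \in Z$ with exactly $w$ odd coordinates such that
  \[
  \|2^j\zeta_w\| \le C(2^j+k)(w/L+1).
  \]
\end{lem}

\begin{proof}
  Since $\vartheta\tau^i\vartheta^{-1} = \tau^{2i}$,
  binary expansion writes each power of $\tau$ as a product of at most
  $3(\log_2N+1) \le Cbk$ elements of $T$.
  Hence $\|\tau^i\| \le Ck$.
  The vector $2^j\tau^iv$ is the conjugate of $2^jv$ by $\tau^i$, so that
  $\|2^j\tau^iv\| \le 2^j+Ck$ for all $i$.

  Write $w = w'+\iota$ with $w'$ even and $\iota \in \{0,1\}$. Then $w' \le L^2$. Put
  \[
  l := \min\{\,\lfloor w'/L\rfloor+1,\ L-1\,\}, \qquad r := \frac{w'-(l-1)L}{2}.
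  \]
  Then $r$ is an integer with $0 \le r \le L$, and $lL+r \le L^2$. We define
  \[
  \zeta_w := \sum_{i=0}^{l-1}\tau^{iL}v+\tau^{(l-1)L+r}v+\iota e.
  \]
  Its odd coordinates in $[0,L^2)$ form the symmetric difference of
  $[0,lL)$ and $[(l-1)L+r,\,lL+r)$, which has $(l-1)L+2r = w'$ elements.
  Its last coordinate is $\iota$.
  The sum has at most $w/L+3$ terms, which gives the estimate.
\end{proof}

We now use the chain of subgroups $Z_j := 2^jZ$, $0 \le j \le k$,
in the manner of Maurey's martingale method \cite{Mr}.
Let $f$ be a $1$-Lipschitz function on $X$, and put
\[
f_j(x,\sigma) := \frac1{|Z_j|}\sum_{y\in Z_j}f(x+y,\sigma).
\]
This is an average of left translates of $f$ and so is $1$-Lipschitz.
We have $f_k = f$ and $\bar f_0 = \int f\,d\mu_X$.
The following lemma is the main step.

\begin{lem} \label{lem:step}
  For $0 \le j < k$, we have
  $\int|\bar f_{j+1}-\bar f_j|\,d\mu_X \le C\sqrt{m(2^j+k)}$.
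\end{lem}

\begin{proof}
  Put
  \[
  a := 2^j+k, \qquad R := \sqrt{ma}, \qquad \varepsilon := \frac1{2bR}.
  \]
  Since $2 \le a \le m$, we have $2 \le a \le R \le m$.
  Fix a coset $x^*+Z_j$.
  The function $\bar f_{j+1}$ is constant on the cosets of $Z_{j+1}$, and therefore
  \[
  \varphi(z) := \bar f_{j+1}(x^*+2^jz)
  \]
  is a well-defined function on $(\Z/2)^Y$.
  Its mean is $\bar f_j(x^*)$, and $\bar f_j$ is constant on $x^*+Z_j$.
  It suffices to prove $\E|\varphi-\E\varphi| \le CR$.

  Take independently a uniformly distributed $x \in x^*+Z_j$,
  a uniformly distributed $\sigma \in \Sym(Y)$,
  and a binomial variable $w$ with parameters $N$ and $\varepsilon$.
  Put $x' := x+2^j\sigma\zeta_w$.
  Given $w$, the set of odd coordinates of $\sigma\zeta_w$
  is a uniformly distributed subset of size $w$.
  Hence $(\bar f_{j+1}(x),\bar f_{j+1}(x'))$ has the same law as
  $(\varphi(z),\varphi(z+\eta))$, where $z$ and $\eta$ are as in Theorem \ref{thm:Borell}.

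  Let $s \ge 1$.
  Since $\E w = \varepsilon N \ge bm^2/(2R) \ge bR/2$, the Chernoff bound gives
  \[
  \Prob(w \ge 6s\varepsilon N) \le 2^{-6s\varepsilon N} \le 2^{-3sbR}.
  \]
  We have $(x',\sigma) = (x,\sigma)\cdot(2^j\zeta_w,1)$
  and $6\varepsilon N/L \le 12\varepsilon L = 6m/R$.
  If $w < 6s\varepsilon N$, then Lemma \ref{lem:short} implies
  \[
  |f_{j+1}(x',\sigma)-f_{j+1}(x,\sigma)| \le Ca\,(6sm/R+1) \le 7CsR.
  \]
  Given $\sigma$ and $w$, the point $x'$ is uniformly distributed in $x^*+Z_j$,
  so that $(x',\sigma)$ has the same law as $(x,\sigma)$.
  We apply Lemma \ref{lem:fiber} to $f_{j+1}$ with $t = sR$ at both of these points.
  Altogether, there are universal constants $C_2,c_2 > 0$ such that
  \begin{equation} \label{eq:noise}
    \Prob\bigl(|\varphi(z+\eta)-\varphi(z)| > C_2sR\bigr) \le 3e^{-c_2sbR}
    \qquad\text{for all $s \ge 1$}.
  \end{equation}

  Let $\alpha$ be a median of $\varphi$,
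  $A := \{\varphi > \alpha+C_2sR\}$, and $A' := \{\varphi \le \alpha\}$.
  Since $1/(2\varepsilon) = bR$, Theorem \ref{thm:Borell} and \eqref{eq:noise} give
  \[
  \bigl(\Prob(z \in A)/2\bigr)^{bR} \le 3e^{-c_2sbR}.
  \]
  Hence $\Prob(z \in A) \le 6e^{-c_2s}$.
  The lower tail is estimated in the same way.
  Integrating over $s$, we obtain
  $\E|\varphi-\E\varphi| \le 2\,\E|\varphi-\alpha| \le CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
  Let $X := X_{k,b}$.
  For any $1$-Lipschitz function $f$ on $X$, we have
  \[
  f-\int f\,d\mu_X = (f-\bar f)+\sum_{j=0}^{k-1}(\bar f_{j+1}-\bar f_j).
  \]
  By Lemmas \ref{lem:fiber} and \ref{lem:step},
  the $L^1$-norm of the right-hand side is at most
  \[
  C+C\sqrt m\,\Bigl(\sum_{j=0}^{k-1}2^{j/2}+k^{3/2}\Bigr) \le Cm.
  \]
  Markov's inequality then gives $D(X) \le Cm$.
  Combining Theorem \ref{thm:graph}, Lemma \ref{lem:Cayley-gap},
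  and $\log(1+\deg X) \le Cb$, we obtain
  \[
  c\,bm^{p+1} \le \frac1{\lambda_{1,p}(X)}
  \le CD(X)^{p+1}\log(1+\deg X) \le C\,bm^{p+1}.
  \]
  All these quantities are therefore comparable.
  Since $D(X) \le Cm$ and $\log(1+\deg X) \le Cb$,
  this also forces $D(X) \asymp m$ and $\log(1+\deg X) \asymp b$.
  The theorem is proved.
\end{proof}

\end{document}
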